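\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{propn}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hf}{\tfrac12}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newcommand{\oo}{{\circ}}
\newcommand{\xx}{{\times}}
\newcommand{\bb}{{\bullet}}
\newcommand{\tA}{^{\mathrm A}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\End}{End}
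\DeclareMathOperator{\mm}{m}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Irreducible Specht modules in affine type $C$]{The irreducible Specht modules for level one\\ KLR algebras of affine type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclotomic KLR algebras of affine type $C$ have Specht modules, which at level one are labelled by partitions. We determine which of these modules are irreducible, for every rank, every fundamental weight and every field. The criterion combines a hook length condition of Carter type with a separation condition on the foldings of a beta-set. The proof uses a two-parameter deformation of the Specht modules, Gram determinants, cup diagrams and restriction functors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the first questions to ask about a family of Specht modules is which of them are irreducible. For symmetric groups and Hecke algebras of type $A$ in quantum characteristic at least $3$, the answer was conjectured by James and Mathas, who settled the case of regular partitions \cite{JM}, and was proved by Lyle and Fayers \cite{L1,L2,F1,F2}. Specht modules for the cyclotomic Khovanov--Lauda--Rouquier (KLR) algebras of type $C^{(1)}_\ell$ were introduced by Ariki, Park and Speyer \cite{APS}, and were constructed as cell modules by Evseev and Mathas \cite{EM}. Much less is known about them. There is a semisimplicity criterion \cite{S}, the decomposition numbers of level one blocks of defect one are known \cite{CH}, and homomorphisms to hook Specht modules have been studied \cite{FH}. In the limiting type $C_\infty$, Bowman, Muth, Speyer and Sutton \cite{BMSS} have found all the decomposition numbers at level one, and so in particular the irreducible Specht modules. Here we classify the irreducible level one Specht modules in affine type, that is, for all finite $\ell$.

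To state the result, fix $\ell\ge2$, an integer $\kappa$ called the \emph{charge}, and a field $\F$ of characteristic $p\ge0$. Put $e=2\ell$. The charge determines a fundamental weight in type $C^{(1)}_\ell$, and for each partition $\la$ we write $S^\la$ for the Specht module of \cite{EM} for the corresponding cyclotomic KLR algebra over $\F$.

Say that $\la$ is \emph{$E$-uniform} if in each row of $\la$ either all or none of the hook lengths are divisible by $E$. Let $\cE=\{e,ep,ep^2,\dots\}$ if $p>0$, and $\cE=\{e\}$ if $p=0$. The \emph{beta-set} of $\la$ is
\[
B(\la)=\{\kappa+\la_r-r+\hf\mid r\ge1\}.
\]
For an integer $M$ we fold this set about $M$ to get a finite word $w_M(\la)$: taking $u=\frac12,\frac32,\frac52,\dots$ in turn, we write $\up$ if both of $M\pm u$ lie in $B(\la)$, we write $\dn$ if neither does, and we write nothing otherwise. Call a word \emph{separated} if it has the form
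\[
\dn^a\up^b\dn^c\qquad\text{or}\qquad\up^a\dn^b\up^c\qquad\text{with }a,c\ge0\text{ and }b\ge a+c.
\]
In particular, every word $\dn^a\up^b$ or $\up^a\dn^b$ is separated.

\begin{theorem}\label{main}
The Specht module $S^\la$ is irreducible if and only if both of the following hold:
\begin{enumerate}
\item\label{c1} either $\la$ is $E$-uniform for all $E\in\cE$, or the conjugate partition $\la'$ is $E$-uniform for all $E\in\cE$;
\item\label{c2} the word $w_M(\la)$ is separated for every multiple $M$ of $\ell$.
\end{enumerate}
\end{theorem}

Condition (\ref{c1}) says that $\la'$ or $\la$ is an $(e,p)$-Carter partition. Condition (\ref{c2}) does not involve $p$, and only needs to be checked for $\kappa-\la'_1<M<\kappa+\la_1$, since the other words use only one letter. For example, take $\ell=2$, $\kappa=0$ and $\la=(7,4)$. The words using both letters are $w_0(\la)=\dn\dn\up\up$ and $w_2(\la)=\dn\dn\dn\up$. The only hook lengths divisible by $4$ are $8$ and $4$, which fill the first column. So $S^{(7,4)}$ is irreducible if and only if $p\ne2$. On the other hand, if $\ell\ge3$ and $\kappa=1$ then $\la=(2,1,1)$ has no hook length divisible by $e$, but $S^\la$ is reducible because $w_0(\la)=\up\dn\up$.

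Our approach is to lift $S^\la$ to a localisation of $\Z[x,z]$, using the seminormal forms of \cite{EM}. The primes occurring in its Gram determinant are of three kinds. The prime $x$ leads to type $A^{(1)}_{e-1}$, where the theorem of Lyle and Fayers applies. The prime $p$ is treated using degrees of tableaux, as in the work of Hu and Mathas \cite{HM}. There is one further prime for each multiple of $\ell$, which behaves like type $C_\infty$ and which we treat with the cup diagrams of Brundan and Stroppel \cite{BS}. The resulting condition is a form of the weak separation of Leclerc and Zelevinsky \cite{LZ}, which also governs the irreducibility of certain induced modules for affine Hecke algebras \cite{LNT}. To show that these necessary conditions are sufficient, we argue by induction, removing all the removable nodes of one residue at a time. This is a standard technique for problems of this kind (see \cite{F2}, or \cite[\S4]{FM} for spin representations). We are able to run it in the required direction by combining Gram determinants with an inequality of Lauda and Vazirani \cite{LV}. We do not consider higher levels in this paper.

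\section{Background}

This section fixes notation and states the results that we quote. Congruences are modulo $e$ unless another modulus is given.

\subsection{Partitions and beta-sets}

Every partition comes with a charge, which we allow to vary. We identify $\la$ with its Young diagram, drawn in the English convention. The \emph{content} of the node $A=(r,s)$ is $d(A)=\kappa+s-r$. The \emph{residue} $\res d$ of an integer $d$ is the element of $I=\{0,\dots,\ell\}$ congruent to $d$ or $-d$, and a \emph{$j$-node} is a node whose content has residue $j$. Consecutive integers have different residues.

An element of $\Z+\hf$ is a \emph{bead} if it lies in $B(\la)$, and a \emph{gap} otherwise. The nodes of $\la$ correspond to the pairs consisting of a bead $b$ and a gap $g<b$. The bead determines the row, the gap determines the column, and the hook length is $b-g$. A \emph{runner} is a congruence class in $\Z+\hf$ modulo $e$. It is \emph{flush} if each of its beads is less than each of its gaps, and $\la$ is an \emph{$e$-core} if every runner is flush. Since $e$ is even, $u$ and $-u$ never lie on the same runner.

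We give $\la'$ the charge $-\kappa$, so that its beads are the negatives of the gaps of $\la$. Conjugation then preserves residues, and $w_{-M}(\la')$ is $w_M(\la)$ with $\up$ and $\dn$ interchanged. When we delete initial rows or columns of a partition, we adjust the charge so that the remaining nodes keep their contents. We write $\la^\circ$ for $\la$ with its first column deleted. This has charge $\kappa+1$, and its beta-set is obtained by turning the least gap of $\la$ into a bead.

\subsection{Addable and removable nodes}

The partition $\la$ has an addable node of content $d$ if and only if $d-\hf$ is a bead and $d+\hf$ is a gap, and has a removable node of content $d$ if and only if the reverse holds. If $n_d$ is the number of nodes of content $d$, then
\begin{equation}\label{addrem}
\delta_{d\kappa}+n_{d-1}+n_{d+1}-2n_d=
\begin{cases}
1&\text{if there is an addable node of content $d$,}\\
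-1&\text{if there is a removable node of content $d$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
An addable node lies below a removable node if and only if it has smaller content. Adding or removing a $j$-node does not affect whether any other $j$-node is addable or removable. We write $\la^{-j}$ for the result of removing all the removable $j$-nodes from $\la$.

\subsection{Tableaux}

Let $n=|\la|$, let $\Std(\la)$ be the set of standard $\la$-tableaux, and let $t^\la$ be the tableau filled in order along successive rows. We write $d_r=d_r(t)$ for the content of the node containing $r$ in $t$, and call $(\res d_1,\dots,\res d_n)$ the \emph{residue sequence} of $t$. Let $\Inv(t)$ be the set of \emph{inversions} of $t$, that is, pairs of nodes $(A,A')$ with $t^\la(A)<t^\la(A')$ and $t(A)>t(A')$. In such a pair $A$ is strictly above and strictly to the right of $A'$, so $d(A)-d(A')\ge2$.

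For $E\ge3$, the degree $\deg_E(t)$ of \cite{BKW} is a sum with one term for each node $A$. This term is the number of addable nodes minus the number of removable nodes of the partition occupied by $1,\dots,t(A)$, counting only nodes below $A$ whose content is congruent to $d(A)$ modulo $E$. For a function $\phi$ on $\Z$ put $\nabla\phi(k)=\phi(k+1)+\phi(k-1)-2\phi(k)$, and let $\chi_Y$ be the indicator function of a set $Y$. By \cite[\S3]{BKW},
\begin{equation}\label{deginv}
\deg_E(t)-\deg_E(t^\la)=\sum_{(A,A')\in\Inv(t)}\nabla\chi_{E\Z}\bigl(d(A)-d(A')\bigr).
\end{equation}
If $A$ is strictly above and to the right of $A'$, then this pair gives an inversion in exactly one of $t$ and its transpose $t'$. So $\deg_E(t)+\deg_E(t')$ is independent of $t$.

\subsection{KLR algebras}

The KLR algebra $R_n$ of \cite{KL1,KL2,R} has generators $1_{\mathbf i}$ (for $\mathbf i\in I^n$), $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. Its relations, which we take as in \cite{EM}, are determined by polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ for $i\ne j$. It has an anti-involution $*$ fixing the generators, and contains $R_m\otimes R_{n-m}$ for each $m$.

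Let $\cO$ be the localisation of $\Z[x,z]$ at the prime ideal $(p,x,z)$. This is a unique factorisation domain; let $\fm$ be its maximal ideal and $\K$ its field of fractions. We define $R_n$ over $\cO$ using
\[
Q_{01}=u-v(v-z),\qquad Q_{i,i+1}=u-v\quad(0<i<\ell-1),\qquad Q_{\ell-1,\ell}=u(u-z+x)-v,
\]
and $Q_{ij}=1$ for $|i-j|>1$. Reduction modulo $\fm$ gives the usual KLR algebra $\bar R_n$ of type $C^{(1)}_\ell$ over the prime field of $\F$.

All $\bar R_n$-modules will be finite-dimensional, with each $y_r$ acting nilpotently. The grading has no effect on irreducibility, and we ignore it. A sequence $\mathbf i$ is a \emph{weight} of $N$ if $1_{\mathbf i}N\ne0$, and the \emph{character} of $N$ is the function $\mathbf i\mapsto\dim1_{\mathbf i}N$. Let $\epsilon_j(N)$ be the largest $a$ such that some weight of $N$ ends with $a$ copies of $j$, and let $\epsilon^*_j(N)$ be the largest $a$ such that some weight begins with $a$ copies of $j$. Let $1_{j^a}$ be the sum of the $1_{\mathbf i}$ for which $\mathbf i$ ends with $a$ copies of $j$. We write $\alpha_i$ and $\alpha_i^\vee$ for the simple roots and coroots.

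\begin{theorem}\label{klr}\leavevmode
\begin{enumerate}
\item\label{k1} The irreducible $\bar R_n$-modules are absolutely irreducible, and their characters are linearly independent.
\item\label{k2} There is a unique irreducible $\bar R_a$-module $N(j^a)$ with weight $(j,\dots,j)$. It has dimension $a!$.
\item\label{k3} If $N$ is irreducible and $a=\epsilon_j(N)$, then $1_{j^a}N$ is an irreducible $\bar R_{n-a}\otimes\bar R_a$-module.
\item\label{k4} If $N$ is irreducible and has a weight $\mathbf i$, then $\epsilon_j(N)+\epsilon^*_j(N)\ge\langle\alpha_j^\vee,\alpha_{i_1}+\dots+\alpha_{i_n}\rangle$.
\end{enumerate}
\end{theorem}

The first three parts are from \cite[\S3]{KL1} and \cite{KL2}. The last is the non-negativity of the function $\operatorname{jump}_j$ of \cite[\S6]{LV}. In view of (\ref{k1}) we assume from now on that $\F=\cO/\fm$.

\subsection{Seminormal forms and Specht modules}\label{snsec}

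Put $\zeta_{2m}=mx$ and $\zeta_{2m-1}=z-mx$ for $m\in\Z$, and define $\eta:\Z\to\cO$ by
\[
\eta(d)=\zeta_m\quad\text{if }m\ell<d<(m+1)\ell,\qquad\qquad\eta(m\ell)=-\zeta_{m-1}\zeta_m.
\]
The pairs $(\res d,\eta(d))$ are distinct. Since $\zeta_{m-1}+\zeta_m$ equals $z$ for even $m$ and $z-x$ for odd $m$, we also have
\begin{equation}\label{cs}
Q_{\res d,\,j}(\eta(d),v)=\pm\prod_{\substack{d'=d\pm1\\\res d'=j}}\bigl(v-\eta(d')\bigr)\qquad\text{for }j\ne\res d.
\end{equation}
These two properties say that $(\res,\eta)$ is a \emph{content system} in the sense of Evseev and Mathas. (To place it in their graded setting, use $\Z[x,z]$ as the ground ring and replace $x,z$ by $x\xi^2,z\xi^2$ for an indeterminate $\xi$; we then specialise $\xi$ to $1$.) For $d\ne d'$ define
\[
\rho(d,d')=
\begin{cases}
Q_{\res d,\,\res d'}(\eta(d),\eta(d'))&\text{if }\res d\ne\res d',\\
-(\eta(d)-\eta(d'))^{-2}&\text{if }\res d=\res d'.
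\end{cases}
\]
Let $s_rt$ denote the tableau $t$ with $r$ and $r+1$ interchanged.

\begin{theorem}[{\cite[\S\S3--4]{EM}}]\label{em}
The algebra $R_n$ acts on the $\K$-vector space $V^\la$ with basis $\{v_t\mid t\in\Std(\la)\}$ as follows. The idempotent $1_{\mathbf i}$ fixes $v_t$ if $\mathbf i$ is the residue sequence of $t$ and kills it otherwise, and
\[
y_rv_t=\eta(d_r)v_t,\qquad\psi_rv_t=\beta v_{s_rt}+\frac{\delta_{\res d_r,\,\res d_{r+1}}}{\eta(d_{r+1})-\eta(d_r)}\,v_t.
\]
Here $\beta=0$ if $s_rt$ is not standard; otherwise $\beta=1$ if $s_rt$ has more inversions than $t$, and $\beta=\rho(d_r,d_{r+1})$ if it has fewer. The last term is omitted if the two residues differ.

The module $L^\la=R_nv_{t^\la}$ has an $\cO$-basis $\{b_t\mid t\in\Std(\la)\}$ such that $b_t-v_t$ is a $\K$-linear combination of vectors $v_s$ with $s$ having fewer inversions than $t$.
\end{theorem}

The Specht module is $S^\la=L^\la/\fm L^\la$. Its character counts standard tableaux by residue sequence. So $S^\la$ and $S^{\la'}$ have the same character, and one is irreducible if and only if the other is.

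Theorem \ref{em} is proved in \cite{EM} for content systems of type $A^{(1)}_{e-1}$ too. We shall use the one over the discrete valuation ring $\cO_{(x)}=\mathbb Q[x,z]_{(x)}$ in which the residue of $d$ is $d+e\Z$, and
\[
\eta\tA(d)=dx/e,\qquad Q\tA_{i,i+1}=u-v+x/e.
\]
Objects defined using this system carry a superscript $\mathrm A$. Reduction modulo $x$ gives the Specht module of type $A$ in characteristic $0$.

\subsection{Specht modules in type $A$}

For $E\ge3$, the level one KLR algebra of type $A^{(1)}_{E-1}$ over $\mathbb C$ is the Hecke algebra at a primitive $E$th root of unity \cite{BK1}. Recall that $\mu$ is \emph{$E$-restricted} if $\mu_r-\mu_{r+1}<E$ for all $r$. Say that $\la$ is an \emph{$E$-JM partition} if, whenever a node has hook length divisible by $E$, the same is true of every node in its row or of every node in its column.

\begin{theorem}\label{typeA}
Suppose $E\ge3$, and consider the Specht module labelled by $\la$ in type $A^{(1)}_{E-1}$ and characteristic $0$.
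\begin{enumerate}
\item\label{a1} \textup{\cite{F2,L2}} It is irreducible if and only if $\la$ is an $E$-JM partition.
\item\label{a2} \textup{\cite{BKW,BK2}} It has a basis of homogeneous weight vectors indexed by $\Std(\la)$, with degrees $\deg_E(t)$. Its graded character is $\sum_\mu d_{\la\mu}(q)\operatorname{ch}_qD^\mu$, summed over the $E$-restricted partitions $\mu$. Here $\operatorname{ch}_qD^\mu$ is an irreducible graded character invariant under $q\mapsto q^{-1}$, $d_{\mu\mu}(q)=1$, and $d_{\la\mu}(q)\in q\Z_{\ge0}[q]$ for $\la\ne\mu$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{degsum}
For $E\ge3$ we have $\sum_{t\in\Std(\la)}\deg_E(t)\ge0$, with equality if and only if $\la$ is $E$-uniform. In that case $\deg_E$ sums to zero over the tableaux with any given content sequence modulo $E$.
\end{cor}

\begin{proof}
Differentiating the graded character at $q=1$ gives these statements with ``$E$-uniform'' replaced by ``$E$-restricted and $E$-JM''. An $E$-uniform partition is clearly $E$-JM, and it is $E$-restricted because no row has both $1$ and $E$ as hook lengths. An $E$-JM partition which is not $E$-uniform has a column in which all the hook lengths are divisible by $E$, and the last node of this column shows that it is not $E$-restricted.
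\end{proof}

\section{Admissible partitions}

Call $\la$ \emph{admissible} if it satisfies the two conditions of Theorem \ref{main}. From now on $M$ and $M'$ always denote multiples of $\ell$. Define
\[
\mm(\la)=\sum_M\min\{\text{number of $\up$s in $w_M(\la)$},\ \text{number of $\dn$s in $w_M(\la)$}\}.
\]
This sum is finite. Both admissibility and $\mm(\la)$ are unchanged by conjugation.

\subsection{Adding and removing nodes}\label{symsec}

\begin{lemma}\label{unif}
Suppose $E\ge3$, $\la$ is $E$-uniform and $i\in\Z$. Consider only nodes with content congruent to $i$ modulo $E$.
\begin{enumerate}
\item\label{u1} No addable node lies below a removable node.
\item\label{u2} Removing all the removable nodes gives an $E$-uniform partition.
\item\label{u3} If there are no removable nodes, then adding all the addable nodes gives an $E$-uniform partition.
\end{enumerate}
\end{lemma}

\begin{proof}
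In this proof congruences are modulo $E$.

(1) If $c<d$ are the contents of an addable and a removable node, then the bead $d+\hf$ is congruent to the gap $c+\hf$ but not to the gap $d-\hf$, which contradicts uniformity.

(2) We may assume there is a removable node, say of content $d$. Let $c$ be the least content of an addable node, or $\infty$ if there is none. Let $\sigma$ interchange $k\pm\hf$ for all $k\equiv i$ with $k<c$. By (1), the new beta-set is $\sigma B(\la)$. Take a bead $b$ of $\la$.

If $b<c-1$, then each new gap less than $\sigma b$ has the form $\sigma g$ for an old gap $g<b$, and $\sigma g\equiv\sigma b$ if and only if $g\equiv b$. The same holds if $b>c-1$ and $b\not\equiv i\pm\hf$. If $b=c-\hf$, then all the old gaps less than $b$ are congruent to $b$ (because $d-\hf$ is), so none of the new ones are. Finally, we cannot have $b>c$ and $b\equiv i\pm\hf$, since $b$ would be congruent to exactly one of the gaps $d-\hf$ and $c+\hf$.

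(3) Let $\sigma$ interchange $k\pm\hf$ for all $k\equiv i$, so that again the new beta-set is $\sigma B(\la)$. The new gaps less than $\sigma b$ are the images of the old gaps less than $b$, together with $b$ itself when $b+\hf$ is the content of an addable node. In the latter case no old gap $g<b$ is congruent to $b$, for then $g+1$ would also be a gap. Since $\sigma$ permutes the congruence classes, the result follows.
\end{proof}

Now fix $M$, and give each $u\in\{\frac12,\frac32,\dots\}$ a symbol: $\up$ or $\dn$ as in the definition of $w_M(\la)$, $\xx$ if $M+u$ is a bead and $M-u$ is a gap, and $\oo$ in the remaining case. Adding a node of content $M$ changes the first symbol from $\oo$ to $\xx$. For $i\ge1$, adding a node of content $M+i$ or $M-i$ changes only the symbols at $i-\hf$ and $i+\hf$. The following list shows all the possibilities; the powers of $q$ will be used in Section \ref{cupsec}.
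\begin{equation}\label{table}
\begin{gathered}
\up\oo\mapsto\oo\up,\qquad\dn\oo\mapsto\oo\dn,\qquad\xx\up\mapsto\up\xx,\qquad\xx\dn\mapsto\dn\xx,\\
\xx\oo\mapsto q\,\dn\up+\up\dn,\qquad\dn\up\mapsto\oo\xx,\qquad\up\dn\mapsto q^{-1}\,\oo\xx.
\end{gathered}
\end{equation}

\begin{lemma}\label{closure}
Suppose $j\in I$.
\begin{enumerate}
\item\label{cl1} If $\la$ has no addable $j$-nodes, then $w_M(\la^{-j})=w_M(\la)$ for all $M$.
\item\label{cl2} We have $\mm(\la^{-j})\le\mm(\la)$. The inequality is strict if $\la$ has an addable and a removable $j$-node whose contents sum to a multiple of $e$.
\item\label{cl3} If $\la$ is admissible, then so is $\la^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contents $M+i$ and $M-i$ have the same residue. Reading \eqref{table} backwards, we see that removing all the removable nodes of these contents deletes an adjacent pair $\dn\up$ or $\up\dn$ from the word if one of the contents belongs to an addable node and the other to a removable node, and otherwise leaves the word unchanged. Such a deletion takes a separated word to a separated word. This proves everything except the uniformity statement in (3), for which we apply Lemma \ref{unif}(\ref{u2}) to each class modulo $E$ of residue $j$ in turn.
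\end{proof}

\subsection{Consequences of separation}

We say that one word \emph{contains} another if it has it as a subsequence. The number of beads greater than $M$ minus the number of gaps less than $M$ is $\kappa-M$. Hence the number of $\up$s minus the number of $\dn$s in $w_M(\la)$ is $\kappa-M$, and the next lemma is immediate from the definition of a separated word.

\begin{lemma}\label{order}
Suppose every $w_M(\la)$ is separated. If $w_M(\la)$ contains $\up\dn\up$ then $M\ge\kappa$, and if $w_{M'}(\la)$ contains $\dn\up\dn$ then $M'\le\kappa$. If both happen, then $M>M'$.\qed
\end{lemma}

\begin{lemma}\label{between}
Suppose every $w_M(\la)$ is separated, and that $\la$ has an addable node of content $c$ such that the runners of $c\pm\hf$ are flush. Then $\la$ does not have removable nodes of contents $d,d'\equiv-c$ with $d<c<d'$.
\end{lemma}

\begin{proof}
Suppose it does, and let $k=d'-d$. By flushness $c-k-\hf$ is a bead and $c+k+\hf$ is a gap. The nested pairs
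\[
\{d+\hf,c-\hf\},\qquad\{d-\hf,c+\hf\},\qquad\{c-k-\hf,d'+\hf\}
\]
show that $w_{(c+d)/2}(\la)$ contains $\up\dn\up$, and the nested pairs
\[
\{c+\hf,d'-\hf\},\qquad\{c-\hf,d'+\hf\},\qquad\{d-\hf,c+k+\hf\}
\]
show that $w_{(c+d')/2}(\la)$ contains $\dn\up\dn$. This contradicts Lemma \ref{order}.
\end{proof}

For the rest of the paper we write $f=f(\la)$ for the least gap of $\la$, and $g=g(\la)$ for the least gap congruent to $-f$. Then $(f+g)/2$ is a multiple of $\ell$. Call a bead $h$ \emph{divisible} if $h>f$ and every gap less than $h$ is congruent to $h$. Divisible beads correspond to non-empty rows in which every hook length is divisible by $e$.

\begin{lemma}\label{topbead}
If $\la$ has a divisible bead and a bead greater than $g$, then $w_{(f+g)/2}(\la)$ contains $\up\dn\up$.
\end{lemma}

\begin{proof}
Let $h$ be a divisible bead and $b>g$ a bead. Since $g\not\equiv f\equiv h$, we have $f<h<g$. The position $f+g-h$ is less than $g$ and congruent to $g$, so is a bead. The position $f+g-b$ is less than $f$, so is also a bead. Now use the pairs $\{h,f+g-h\}$, $\{f,g\}$ and $\{f+g-b,b\}$.
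\end{proof}

\begin{propn}\label{jmunif}
If $\la$ is an $e$-JM partition and every $w_M(\la)$ is separated, then $\la$ or $\la'$ is $e$-uniform.
\end{propn}

\begin{proof}
Suppose neither is. Then the $e$-JM condition gives a row and a column in which all the hook lengths are divisible by $e$, so both $\la$ and $\la'$ have divisible beads. Let $f'$ be the greatest bead of $\la$, and $g'$ the greatest bead congruent to $-f'$. The column corresponds to a gap $h'\le f'-e$ such that every bead greater than $h'$ is congruent to $h'$.

We claim that $g<f'$. If $g\equiv h'$, then $g\le h'$. Otherwise $g-e$ is a bead not congruent to $h'$, so $g-e<h'$. In both cases the claim follows. By Lemma \ref{topbead}, $w_{(f+g)/2}(\la)$ contains $\up\dn\up$. The same argument for $\la'$ shows that $f<g'$ and that $w_{(f'+g')/2}(\la)$ contains $\dn\up\dn$. Since $f+g<f'+g'$, this contradicts Lemma \ref{order}.
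\end{proof}

We also need a column removal result.

\begin{lemma}\label{column}
Suppose $\la$ is admissible and $E$-uniform for all $E\in\cE$, and is not an $e$-core. Suppose also that no bead is greater than $g$, and that $f+g\le2\kappa$. Then $\la^\circ$ is admissible and $\mm(\la^\circ)<\mm(\la)$.
\end{lemma}

\begin{proof}
Deleting the first column does not change the remaining hook lengths, so it preserves uniformity. Let $M_0=(f+g)/2$. We examine the effect on $w_M(\la)$ of turning $f$ into a bead.

If $M\ge M_0$, then the pair $\{f,2M-f\}$ gives a $\dn$, which is the last letter of $w_M(\la)$. This letter is deleted, and the word remains separated.

If $M<M_0$, then $2M-f$ is a bead, so a letter $\up$ is inserted. We may assume that $w_M(\la)$ contains a $\dn$, and we let $u<u'$ be the gaps giving the last one. If $u\equiv f$, then $u'\equiv g$ and $u'\le2M-f<g$, which is impossible. Now $\la$ has a divisible bead $h$, because it is $e$-uniform and not an $e$-core, and it follows that $f<h<u$. The position $2M-h$ is less than $g$ and congruent to $g$, so is a bead. Hence there is an $\up$ after the last $\dn$ in $w_M(\la)$. As $M<\kappa$, Lemma \ref{order} shows that $w_M(\la)$ has the form $\dn^a\up^b$. The new $\up$ also comes after the last $\dn$, so $w_M(\la^\circ)$ is separated.

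For both $\la$ and $\la^\circ$, the term of $\mm$ indexed by $M$ is the number of $\dn$s if $M\le\kappa$, and the number of $\up$s if $M>\kappa$. Since $M_0\le\kappa$, no term increases, and the term indexed by $M_0$ decreases.
\end{proof}

\section{Determinant arguments}

In this section we study an invariant bilinear form on $V^\la$ one prime at a time. This will give the necessity of the conditions in Theorem \ref{main}.

\subsection{The bilinear form}

Define a symmetric bilinear form on $V^\la$ by making the $v_t$ orthogonal, with
\[
\langle v_t,v_t\rangle=\gamma_t=\prod_{(A,A')\in\Inv(t)}\rho(d(A),d(A')).
\]
The formulae in Theorem \ref{em} show that the form is \emph{invariant}, meaning that $\langle\theta v,v'\rangle=\langle v,\theta^*v'\rangle$ for $\theta\in R_n$. To factorise $\gamma_t$, set
\[
X(k)=kx/e,\qquad Z(k)=kx/e-z
\]
if $e$ divides $k$, and $X(k)=Z(k)=1$ otherwise.

\begin{lemma}\label{factor}
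If $d\ne d'$ have the same residue, then $\eta(d)-\eta(d')=\pm X(d-d')Z(d+d')$. For any $d,d'$ with $|d-d'|\ge2$,
\[
\rho(d,d')=\pm\frac{X(d-d'+1)X(d-d'-1)}{X(d-d')^2}\cdot\frac{Z(d+d'+1)Z(d+d'-1)}{Z(d+d')^2}.
\]
The signs depend only on the classes of $d$ and $d'$ modulo $e$. The same statements hold in type $A$, with the factors $Z$ omitted.
\end{lemma}

\begin{proof}
The difference $\zeta_m-\zeta_{m'}$ is $\pm\hf(m-m')x$ if $m-m'$ is even, and $\pm(\hf(m+m'+1)x-z)$ otherwise, with the sign determined by the parity of $m$. If $m-m'$ is even then also
\[
\eta(m\ell)-\eta(m'\ell)=(\zeta_m-\zeta_{m'})(\zeta_m-\zeta_{m'-1}).
\]
This gives the first formula. The second follows from the first and \eqref{cs}, because $X(k-d')=Z(k+d')=1$ whenever $\res k\ne\res d'$. In type $A$ the first formula is trivial, and the second follows in the same way.
\end{proof}

So the only primes of $\cO$ which can occur in $\gamma_t$ are $x$, $p$ (if $p>0$) and the elements $\omega_M=Z(2M)$. No two of these are associates. Writing $\val_\pi$ for the valuation at a prime $\pi$, we obtain from \eqref{deginv}
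\begin{equation}\label{vals}
\begin{gathered}
\val_x\gamma_t=\deg_e(t)-\deg_e(t^\la),\qquad\val_p\gamma_t=\sum_{k\ge1}\bigl(\deg_{ep^k}(t)-\deg_{ep^k}(t^\la)\bigr),\\
\val_{\omega_M}\gamma_t=\sum_{(A,A')\in\Inv(t)}\nabla\chi_{\{2M\}}\bigl(d(A)+d(A')\bigr).
\end{gathered}
\end{equation}
A form on a free module over a domain is \emph{unimodular} if its Gram matrix has entries in the domain and is invertible over it. For $C\subseteq\Std(\la)$, let $P_C$ be the orthogonal projection of $V^\la$ onto the span of $\{v_t\mid t\in C\}$.

\begin{lemma}\label{forms}\leavevmode
\begin{enumerate}
\item\label{f1} Let $\cO'$ be $\cO$ or a localisation of $\cO$. If $P_C$ preserves $\cO'L^\la$, then $P_C\cO'L^\la$ has an $\cO'$-basis with Gram determinant $\prod_{t\in C}\gamma_t$.
\item\label{f2} Let $U$ be an $R_m\otimes R_{n-m}$-module which is free of finite rank over $\cO$, with $U/\fm U$ irreducible. Then the action map to $\End_\cO(U)$ is surjective, and any non-degenerate $\K$-valued invariant form on $U$ is a scalar multiple of a unimodular form.
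\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vectors $P_Cb_t$ for $t\in C$ and $(1-P_C)b_t$ for $t\notin C$ lie in $\cO'L^\la$ and are unitriangularly related to the $v_t$, and hence to the $b_t$. So they form a basis, and those with $t\in C$ are as required.

(2) Surjectivity follows from absolute irreducibility and Nakayama's lemma. If $G$ is a Gram matrix, invariance then shows that $G^{-1}YG$ has entries in $\cO$ whenever $Y$ does. Taking $Y$ to be a matrix unit, we see that the product of any entry of $G^{-1}$ with any entry of $G$ lies in $\cO$. Since $\cO$ is local and $\sum_i(G^{-1})_{1i}G_{i1}=1$, some $(G^{-1})_{1i}G_{i1}$ is a unit. Then $G/G_{i1}$ and its inverse have entries in $\cO$.
\end{proof}

Given a prime $\pi$, say that two tableaux lie in the same \emph{$\pi$-class} if they have the same residue sequence and their values of $\eta(d_r)$ agree modulo $\pi$ for each $r$. By Lemma \ref{factor}, a $p$-class is specified by the content sequence modulo $ep$, and an $\omega_M$-class by the sequence $(|d_1-M|,\dots,|d_n-M|)$. Say that $\la$ is \emph{balanced at $\pi$} if $\val_\pi\gamma_t$ has the same mean on every $\pi$-class in $\Std(\la)$.

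\begin{propn}\label{balanced}
If $S^\la$ is irreducible, then $\la$ is balanced at every prime $\pi$.
\end{propn}

\begin{proof}
By Lemma \ref{forms}(\ref{f2}) there is $\gamma\in\K^\times$ such that $\gamma^{-1}\langle\ ,\ \rangle$ is unimodular on $L^\la$. Let $C$ be a $\pi$-class, and consider the algebra of operators generated over $\cO_{(\pi)}$ by the $1_{\mathbf i}$ and the $y_r$. For $t\in C$ and $s\notin C$ it contains an element which fixes $v_t$ and kills $v_s$. Multiplying these over all $s\notin C$ gives an element $\theta_t$, and $P_C=1-\prod_{t\in C}(1-\theta_t)$. So $P_C\cO_{(\pi)}L^\la$ is an orthogonal direct summand of $\cO_{(\pi)}L^\la$, and the rescaled form is unimodular on it. By Lemma \ref{forms}(\ref{f1}), the mean of $\val_\pi\gamma_t$ on $C$ is $\val_\pi\gamma$.
\end{proof}

\subsection{The primes $\omega_M$}\label{cupsec}

The next proof uses the cup diagram calculus of \cite{BS}, which describes type $C_\infty$ by \cite{BMSS}. We need only a little of it, which we verify directly.

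\begin{propn}\label{cups}
The partition $\la$ is balanced at $\omega_M$ if and only if $w_M(\la)$ is separated. In that case the common mean is an integer.
\end{propn}

\begin{proof}
For each $r$ with $d_r>M$, evaluate \eqref{addrem} at $d=2M-d_r$ for the partition occupied by $1,\dots,r-1$ in $t$, and let $D(t)$ be the sum of the results. Up to a constant independent of $t$, this is the sum of $\nabla\chi_{\{2M\}}(d(A)+d(A'))$ over the pairs of nodes with $d(A)>M$ and $t(A')<t(A)$. A pair giving a non-zero term has $d(A')<d(A)$, so either it is an inversion or its order is the same in every standard tableau. Conversely, an inversion giving a non-zero term has $d(A)>M$. So by \eqref{vals}, $D(t)-\val_{\omega_M}\gamma_t$ is a constant integer, and we can work with $D$.

Define operators $F_0,F_1,\dots$ on the free $\Z[q^{\pm1}]$-module spanned by the partitions of charge $\kappa$, using the symbols from Section \ref{symsec}. The operator $F_0$ changes an initial $\oo$ to $\xx$, and for $i\ge1$ the operator $F_i$ acts on the symbols at $i\pm\hf$ by \eqref{table}; in all other cases the result is zero. The exponent of $q$ in \eqref{table} is the contribution of the added node to $D$. So the coefficient of $\la$ in $F_{i_n}\cdots F_{i_1}\varnothing$ is $\sum_tq^{D(t)}$, summed over the $\omega_M$-class specified by $(i_1,\dots,i_n)$.

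A \emph{diagram} $\Gamma$ is a sequence of symbols $\oo,\xx,\bb$, almost all equal to $\oo$, with some of the $\bb$s joined in pairs by non-crossing cups. We require that exactly $|\kappa-M|$ of the $\bb$s are unmatched, and that none of these lies inside a cup. Let $[\Gamma]$ be the vector obtained by replacing each cup with $q\,\dn\up+\up\dn$, and each unmatched $\bb$ with $\up$ if $\kappa>M$ or $\dn$ if $\kappa<M$. The empty partition is $[\Gamma_0]$, where $\Gamma_0=\bb\cdots\bb\oo\oo\cdots$ has no cups.

By \eqref{table}, $F_i$ acts on $[\Gamma]$ as follows when $i\ge1$. It replaces $\bb\oo$ with $\oo\bb$, replaces $\xx\bb$ with $\bb\xx$, and replaces $\xx\oo$ with a cup. It replaces $\bb\bb$ with $\oo\xx$ and connects the two strands that ended there; this gives a factor $q+q^{-1}$ if the two $\bb$s were joined to each other, and gives zero if both were unmatched. So every non-zero vector $F_{i_n}\cdots F_{i_1}\varnothing$ has the form $(q+q^{-1})^k[\Gamma]$.

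Every diagram occurs in this way, by induction on the size of the partitions in $[\Gamma]$. Indeed, if $\Gamma\ne\Gamma_0$ then we can undo a move at the leftmost $\xx$ if there is one, or else at a pair $\oo\bb$ if there is one, or else at a cup joining neighbouring positions.

It follows that the means of $D$ on the $\omega_M$-classes are precisely the exponents $s$ for which $q^s\la$ is a term of some $[\Gamma]$. Equivalently, cancel adjacent pairs $\dn\up$ and $\up\dn$ from $w=w_M(\la)$ in any order until only one kind of letter is left, and let $s$ be the number of pairs $\dn\up$ cancelled. We must show that $s$ is independent of the choices if and only if $w$ is separated. The total number of cancellations is fixed, so this statement is symmetric in the two letters.

If $w=\dn^a\up^b\dn^c$ with $b\ge a+c$, then every cancellation preserves this form, and $s=a$ always. For the converse we may assume that $k=\kappa-M\ge0$. Regard $w$ as a path from height $0$ to height $k$, with $\up$ a step up and $\dn$ a step down. Let $H$ and $-G$ be its greatest and least heights, and let $N$ be the number of steps down. Cancelling pairs $\dn\up$ for as long as possible leaves $\up^H\dn^{H-k}$, and gives $s=N-H+k$. Cancelling pairs $\up\dn$ for as long as possible leaves $\dn^G\up^{G+k}$, and gives $s=G$. So if $s$ is independent of the choices, then $N=G+H-k$.

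If the path reaches height $-G$ no later than it reaches height $H$, this forces $w=\dn^G\up^{G+H}\dn^{H-k}$. Otherwise $N\ge G+H$, so $k=0$ and $w=\up^H\dn^{G+H}\up^G$. In both cases $w$ is separated.
\end{proof}

\subsection{The prime $x$}

When $z$ is inverted, a node of type $C$ residue $j$ remembers whether its content is congruent to $j$ or to $-j$. This is an instance of the unfurling of KLR algebras studied by Webster \cite{W}; on seminormal forms it can be checked by hand.

\begin{propn}\label{primex}
If $S^\la$ is irreducible, then $\la$ is an $e$-JM partition.
\end{propn}

\begin{proof}
Let $V\tA$ and $L\tA$ be the space and the $\cO_{(x)}$-lattice given by Theorem \ref{em} in type $A$, and let $\cA\subseteq\End_\K(V\tA)$ be the image of the type $A$ KLR algebra over $\cO_{(x)}$. We show that $V\tA$ can be identified with $V^\la$ in such a way that $R_n$ acts by elements of $\cA$.

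On each class modulo $e$, the function $\eta$ is a polynomial in $\eta\tA$ over $\cO_{(x)}$. So $\cA$ contains the diagonal operators by which the $y_r$ and the $1_{\mathbf i}$ should act. Similarly $\cA$ contains the operators $v\tA_t\mapsto Z(d_r+d_{r+1}+k)v\tA_t$ for $k\in\{-1,0,1\}$. Their eigenvalues are units of $\cO_{(x)}$, so $\cA$ also contains their inverses.

Choose a total order on the classes modulo $e$, and for $|d-d'|\ge2$ define
\[
\tau(d,d')=
\begin{cases}
(\eta\tA(d')-\eta\tA(d))/(\eta(d')-\eta(d))&\text{if }d\equiv d',\\
\rho(d,d')/\rho\tA(d,d')&\text{if the class of $d$ precedes the class of $d'$,}\\
1&\text{otherwise.}
\end{cases}
\]
Then $\tau(d,d')\tau(d',d)\rho\tA(d,d')=\rho(d,d')$. By Lemma \ref{factor}, on each pair of classes $\tau$ is a fixed sign times a fixed product of factors $Z(d+d'+k)^{\pm1}$, and we use this expression to define $\tau$ when $|d-d'|=1$ too. Hence $\cA$ contains the operator $T_r:v\tA_t\mapsto\tau(d_r,d_{r+1})v\tA_t$. For the same reason it contains the operator $T'_r$ which multiplies $v\tA_t$ by $(\eta(d_{r+1})-\eta(d_r))^{-1}$ if $d_r\equiv-d_{r+1}$ and $d_r\not\equiv d_{r+1}$, and by $0$ otherwise. Now put
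\[
\psi_r=\psi\tA_rT_r+T'_r,\qquad v_t=\Bigl(\prod_{(A,A')\in\Inv(t)}\tau(d(A),d(A'))\Bigr)v\tA_t.
\]
Substitution shows that these satisfy the formula for $\psi_rv_t$ in Theorem \ref{em}, which gives the required identification.

By Lemma \ref{forms}(\ref{f2}), $\cA$ therefore contains all the endomorphisms of the lattice $\cO_{(x)}L^\la$. Since $\cA$ preserves $L\tA$, the two lattices are scalar multiples of each other, and $L\tA/xL\tA$ is an irreducible $\cA$-module. Now apply Theorem \ref{typeA}(\ref{a1}).
\end{proof}

\subsection{The prime $p$}

\begin{propn}\label{primep}
Suppose $p>0$, and that $\la$ is $e$-uniform and balanced at $p$. Then $\la$ is $E$-uniform for all $E\in\cE$.
\end{propn}

\begin{proof}
We first construct, for every $e$-uniform partition $\la$, a non-empty set $T(\la)\subseteq\Std(\la)$ with two properties: membership depends only on the content sequence modulo $e$, and $\deg_E$ has mean zero on $T(\la)$ for every multiple $E$ of $e$.

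This is trivial for the empty partition. Otherwise, choose a class modulo $e$ which contains the content of a removable node. Let $A_1,\dots,A_a$ be all the removable nodes with content in this class, and let $\mu$ be the result of removing them. Then $\mu$ is $e$-uniform by Lemma \ref{unif}(\ref{u2}). Let $T(\la)$ consist of the tableaux which extend an element of $T(\mu)$, with the last $a$ entries placed in any order. The first property is clear.

By Lemma \ref{unif}(\ref{u1}), the nodes $A_1,\dots,A_a$ contribute to $\deg_E(t)$ one term for each pair of them whose contents are congruent modulo $E$. The term is $1$ if the higher node of the pair has the smaller entry, and $-1$ otherwise. These terms have mean zero, which gives the second property.

Now $T(\la)$ is a union of $p$-classes, so \eqref{vals} and the hypothesis show that $\sum_{k\ge1}\deg_{ep^k}$ has mean zero on the whole of $\Std(\la)$. By Corollary \ref{degsum} each $\deg_{ep^k}$ has non-negative mean. So each has mean zero, and $\la$ is $ep^k$-uniform.
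\end{proof}

\section{Restriction of Specht modules}

Throughout this section we fix $j\in I$, and suppose that $\la$ has exactly $a\ge1$ removable $j$-nodes. The residue sequence of a tableau ends with $a$ copies of $j$ if and only if its last $a$ entries occupy these nodes. So $\epsilon_j(S^\la)=a$, and by Theorem \ref{klr}(\ref{k2})
\begin{equation}\label{samechar}
1_{j^a}S^\la\text{ has the same character as }S^{\la^{-j}}\boxtimes N(j^a).
\end{equation}
Together with parts (\ref{k1}) and (\ref{k3}) of Theorem \ref{klr}, this gives the following.

\begin{lemma}\label{down}
If $S^\la$ is irreducible, then so is $S^{\la^{-j}}$.\qed
\end{lemma}

We need a partial converse. Say that $\la$ is \emph{$j$-generated} if $L^\la$ is generated by $1_{j^a}L^\la$. By Nakayama's lemma, this happens if and only if every irreducible quotient $N$ of $S^\la$ has $\epsilon_j(N)\ge a$.

\begin{propn}\label{upstep}
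Suppose $\la$ is admissible, $S^{\la^{-j}}$ is irreducible, and either $\la$ or $\la'$ is $j$-generated. Then $S^\la$ is irreducible.
\end{propn}

\begin{proof}
By conjugating if necessary, we may assume that $\la$ is $j$-generated. Let $C$ be the set of standard $\la$-tableaux with a given residue sequence, and suppose $C$ is non-empty. For $E\in\cE$, Corollary \ref{degsum} (applied to $\la$ or to $\la'$) and the remark following \eqref{deginv} show that the mean of $\deg_E$ on $C$ is an integer independent of $C$. Proposition \ref{cups} shows the same for $\val_{\omega_M}\gamma_t$. So by \eqref{vals} there is $\gamma\in\K^\times$ such that $\prod_{t\in C}(\gamma_t/\gamma)$ is a unit of $\cO$ for every such $C$. Divide the form by $\gamma$. By Lemma \ref{forms}(\ref{f1}), the Gram determinants of $L^\la$ and of $U=1_{j^a}L^\la$ are now units. We do not yet know that the form takes values in $\cO$.

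By \eqref{samechar}, $U/\fm U=1_{j^a}S^\la$ is irreducible. So by Lemma \ref{forms}(\ref{f2}) the form on $U$ is a scalar multiple of a unimodular form, and the scalar is a unit because the determinant is. Since $L^\la=R_nU$, invariance gives
\[
\langle L^\la,L^\la\rangle=\langle U,L^\la\rangle=\langle U,U\rangle\subseteq\cO.
\]
Hence the form is unimodular on $L^\la$, and induces a non-degenerate invariant form on $S^\la$.

Let $W$ be a proper submodule of $S^\la$. Since $1_{j^a}S^\la$ is irreducible and generates $S^\la$, we have $1_{j^a}W=0$. So $W$ is orthogonal to $\bar R_n1_{j^a}S^\la=S^\la$, and therefore $W=0$.
\end{proof}

We have three ways of checking the last hypothesis.

\begin{lemma}\label{gen}
The partition $\la$ is $j$-generated in each of the following situations.
\begin{enumerate}
\item\label{g1} $a=1$, and the lowest removable node of $\la$ is a $j$-node.
\item\label{g2} No addable $j$-node of $\la$ lies below a removable $j$-node.
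\item\label{g3} There is no removable $j$-node in the first row of $\la$, and $S^\nu$ is irreducible, where $\nu$ is obtained by deleting the first row.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be an irreducible quotient of $S^\la$, and let $v\ne0$ be the image of $v_{t^\la}$ in $N$. Given $m$, let $\Xi$ be the set of nodes containing the last $m$ entries of $t^\la$, and let $R_m$ act via the second factor of $R_{n-m}\otimes R_m$. Then $R_mv_{t^\la}$ lies in the span of those $v_t$ for which $t$ agrees with $t^\la$ outside $\Xi$. So every weight of $\bar R_mv$ is the residue sequence of a standard filling of $\Xi$. It is enough to find $m$ such that $\epsilon_j(\bar R_mv)\ge a$.

(1) Take $m=1$.

(2) Let $A$ be the highest removable $j$-node, let $\nu$ be the partition formed by the rows below $A$, and take $\Xi=\{A\}\cup\nu$. The addable and removable nodes of $\nu$ are those of $\la$ which lie below $A$. So $\nu$ has $a-1$ removable $j$-nodes and no addable $j$-nodes. Let $\delta$ be $1$ if the charge of $\nu$ has residue $j$, and $0$ otherwise. Summing \eqref{addrem} for $\nu$ over all $d$ of residue $j$, and then including $A$, we get
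\[
\Bigl\langle\alpha_j^\vee,\sum_{A'\in\Xi}\alpha_{\res d(A')}\Bigr\rangle=(a-1+\delta)+2.
\]
In a standard filling of $\Xi$, an initial run of $j$-nodes can use only $A$ and the top left node of $\nu$. So any composition factor $N'$ of $\bar R_mv$ has $\epsilon^*_j(N')\le1+\delta$, and Theorem \ref{klr}(\ref{k4}) gives $\epsilon_j(N')\ge a$.

(3) Take $\Xi=\nu$. By Theorem \ref{em}, $R_mv_{t^\la}\cong L^\nu$. So $\bar R_mv$ is a non-zero quotient of $S^\nu$, and is therefore isomorphic to $S^\nu$. Since $\nu$ has $a$ removable $j$-nodes, $\epsilon_j(S^\nu)=a$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose first that $S^\la$ is irreducible. Condition (\ref{c2}) follows from Propositions \ref{balanced} and \ref{cups}. By Propositions \ref{primex} and \ref{jmunif}, one of $\la$ and $\la'$ is $e$-uniform. If $p=0$, this is condition (\ref{c1}). If $p>0$, we obtain condition (\ref{c1}) by applying Propositions \ref{balanced} and \ref{primep} to whichever of the two is $e$-uniform.

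For the converse, suppose $\la$ is admissible. We show that $S^\la$ is irreducible by induction on the pair $(\mm(\la),|\la|)$ in the lexicographic order, treating all charges together. We may assume that $\la$ is not empty. If $\la$ has a removable $j$-node, then $S^{\la^{-j}}$ is irreducible by Lemma \ref{closure} and induction. So by Proposition \ref{upstep} we are done if $\la$ or $\la'$ is $j$-generated for some such $j$.

From now on let $r$ be the content of the lowest removable node of $\la$, and let $j=\res r$.

\subsection*{Case 1}
Suppose $\la$ is an $e$-core. Then no class modulo $e$ contains the contents of both an addable and a removable node, and the contents of the addable or removable nodes in each class form an arithmetic progression with difference $e$.

By Lemma \ref{gen}(\ref{g1}) we may assume that there are at least two removable $j$-nodes. By Lemma \ref{gen}(\ref{g2}) for $\la$ and for $\la'$, we may assume that some addable $j$-node lies below a removable $j$-node, and that some addable $j$-node lies above a removable $j$-node. The contents of the addable $j$-nodes then form one progression, and the contents of the removable $j$-nodes form another, lying in the negative class. Since the two progressions have the same difference, some term of the first lies between two terms of the second. This contradicts Lemma \ref{between}.

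\subsection*{Case 2}
Suppose $\la$ is not an $e$-core. By conjugating if necessary (and redefining $r$ and $j$), we may assume that $\la$ is $E$-uniform for all $E\in\cE$. A bead which is greater than a gap on its own runner is then divisible, and so is congruent to $f$. Hence every runner except that of $f$ is flush. There is at least one divisible bead, so $f+1$ is a bead. This means that $r=f+\hf$, and that the lowest removable node lies in the first column.

By Lemma \ref{gen}(\ref{g2}) we may assume that there are an addable $j$-node of content $c$ and a removable $j$-node of content $d$ with $c<d$. Lemma \ref{unif}(\ref{u1}) gives $c\not\equiv d$, so $c\equiv-d$ and $0<j<\ell$.

Suppose $d\equiv r$. Then $c\not\equiv r$, and $c\not\equiv r-1$ by parity, so the runners of $c\pm\hf$ are flush. Also $c>r$, because $c+\hf$ is a gap other than $f$. The contents $r<c<d$ now contradict Lemma \ref{between}.

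So $c\equiv r$ and $d\equiv-r$, and we choose $d$ as large as possible. The bead $h=c-\hf$ is congruent to $f$, and is greater than $f$ because $h+1$ is a gap. The runners of $d\pm\hf$ are flush, so $d+e-\hf$ is a gap, and then the choice of $d$ shows that $d+e+\hf$ is a gap. Hence $g=d+e+\hf$. Put $M=(c+d)/2$. The nested pairs
\[
\{c+\hf,d-\hf\},\qquad\{h,d+\hf\},\qquad\{f,d+\hf+h-f\}
\]
show that $w_M(\la)$ contains $\dn\up\dn$. Since $f\le h-e$, Lemma \ref{order} gives
\[
f+g\le2M\le2\kappa.
\]
Lemmas \ref{order} and \ref{topbead} now show that no bead is greater than $g$. So $\la$ satisfies the hypotheses of Lemma \ref{column}.

\subsection*{Case 2.1}
Suppose $\la$ has a removable node of some residue $j'\ne j$. By Lemma \ref{column} and induction, $S^{\la^\circ}$ is irreducible. The only removable node in the first column of $\la$ is a $j$-node, so $\la'$ is $j'$-generated by Lemma \ref{gen}(\ref{g3}), and we are done.

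\subsection*{Case 2.2}
Suppose every removable node of $\la$ is a $j$-node. In this case we pass to a larger partition.

No removable node has content greater than $d$, by the choice of $d$ and Lemma \ref{unif}(\ref{u1}). The word $w_M(\la)$ is separated and contains $\dn\up\dn$, so it has at least two $\up$s, and the first of them comes from $\{h,d+\hf\}$. Hence there is a bead greater than $d+\hf$. The least such bead must be $d+\frac32$, since otherwise it would give a removable node.

Let $i=\res(r-1)=\res(d+1)$. Then $i\ne j$, so $\la$ has no removable $i$-nodes. Let $\nu$ be obtained by adding all the addable $i$-nodes to $\la$, so that $\nu^{-i}=\la$. By Lemma \ref{unif}(\ref{u3}) and Lemma \ref{closure}(\ref{cl1}), $\nu$ is admissible and $E$-uniform for all $E\in\cE$, and $\mm(\nu)=\mm(\la)$.

The set $B(\nu)$ is obtained from $B(\la)$ by interchanging $k\pm\hf$ for every integer $k$ of residue $i$. This subtracts $1$ from each position on the runner of $f$, and adds $1$ to each position on the runner of $g$. So $f(\nu)=f-1$ and $g(\nu)=g+1$, and no bead of $\nu$ is greater than $g+1$. The bead $h-1$ shows that $\nu$ is not an $e$-core. Therefore Lemma \ref{column} applies to $\nu$, and $S^{\nu^\circ}$ is irreducible by induction. The first column of $\nu$ ends in an $i$-node, so it contains no removable $j$-node.

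The addable node of content $c$ is still addable for $\nu$. No node of content $d+1$ has been added, because $d+\frac32$ is a bead of $\la$. No node of content $d-1$ has been added, because $\res(d-1)\ne\res(d+1)$ when $0<j<\ell$. So the removable node of content $d$ is still removable. By Lemma \ref{closure}, $\nu^{-j}$ is admissible and $\mm(\nu^{-j})<\mm(\la)$, so $S^{\nu^{-j}}$ is irreducible by induction.

Now $\nu'$ is $j$-generated by Lemma \ref{gen}(\ref{g3}), so $S^\nu$ is irreducible by Proposition \ref{upstep}. Since $\la=\nu^{-i}$, Lemma \ref{down} shows that $S^\la$ is irreducible. This was the last case, and Theorem \ref{main} is proved.\qed

\end{document}
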